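# A short proof of the Gu–Nguyen theorem on the Dirichlet problem for complex Hessian equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gu and Nguyen proved that the complex Hessian equation on a compact locally conformally Kähler manifold with boundary has a continuous pluripotential solution whenever it has a $C^2$ subsolution. We give an elementary proof, valid for every Hermitian metric. Iterating an explicit averaging operator produces $C^{1,1}$ approximate solutions, and these converge uniformly by the maximum principle. No existence or regularity theorem for nonlinear equations is used, and no capacity theory.

## 1. Introduction

Let $(\bar M,\alpha)$ be a compact connected Hermitian manifold of complex dimension $n$, with interior $M$ and nonempty smooth boundary. Fix $1\le m\le n$ and a smooth real $(1,1)$-form $\chi$. Write $\chi_u=\chi+dd^cu$, where $dd^c=i\partial\bar\partial$; another normalisation only rescales the potentials. Let $\Gamma$ be the cone of real $(1,1)$-forms $\gamma$ with $\gamma^k\wedge\alpha^{n-k}>0$ for $k=1,\dots,m$.

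**Theorem.** *Let $0\le f\in C^0(\bar M)$ and $\varphi\in C^0(\partial M)$. Suppose that $\rho\in C^2(\bar M)$ satisfies*
$$\chi_\rho\in\Gamma\quad\text{and}\quad\chi_\rho^m\wedge\alpha^{n-m}\ge f\alpha^n\ \text{ in }M,\qquad\rho=\varphi\ \text{ on }\partial M.$$
*Then there is $u\in C^0(\bar M)$, with $u=\varphi$ on $\partial M$, such that:*

1. *on each compact subset of $M$, $u$ is a uniform limit of smooth functions $\phi$ with $\chi_\phi\in\Gamma$;*
2. *$\chi_u^m\wedge\alpha^{n-m}=f\alpha^n$ in $M$ in the pluripotential sense.*

Property 1 implies that $u$ is $(\chi,m)$-$\alpha$-subharmonic in the sense of [GN], since that class contains the functions $\phi$ and is closed under locally uniform limits. The measure in property 2 is recalled in Section 2.2.

### Previous results

Gu and Nguyen [GN, Theorem 1.3] proved the theorem when $\alpha$ is locally conformally Kähler. They first solve the smooth problem on small balls, using gradient estimates, interior and boundary second-order estimates, and Evans–Krylov theory. They then develop capacities, weak comparison principles and stability estimates. Finally they show that a Perron envelope solves the equation and is continuous.

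Collins and Picard [CP] later solved the smooth nondegenerate problem for every Hermitian metric, given a subsolution. Their proof combines an interior estimate of Hou–Ma–Wu type, a delicate boundary estimate, a blow-up argument with the Dinew–Kołodziej Liouville theorem, and Evans–Krylov theory. Building on it, Kołodziej and Nguyen [KN2] obtained bounded solutions from bounded subsolutions for every Hermitian metric. The shortest earlier route to the theorem that I know is to approximate the data and apply [CP], and it relies on all of that machinery.

Harvey and Lawson [HL] construct viscosity solutions for a much larger class of equations, assuming boundary convexity and a global strictly subharmonic function. That construction does not by itself identify the Hessian measure.

### What is new

The contribution is the proof. It needs no conformally Kähler hypothesis, although in view of [CP, KN2] I do not claim that extension as new. It does not reprove the smooth solvability results of [GN, CP]; it shows that they are unnecessary for the theorem.

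The idea is to allow an error $\delta$ in the equation. We may then switch the equation off near the boundary and run an averaging scheme for a finite time only. Over a finite time the scheme preserves an upper bound for second differences, and admissibility turns this into a two-sided bound. The bound deteriorates as $\delta\to0$, but this is harmless because Hessian measures pass to uniform limits.

The external inputs are:

- the algebraic facts (G1) and (G2) below;
- solvability of the linear problem $\operatorname{tr}_\alpha dd^cb=\text{const}$, $b|_{\partial M}=0$;
- textbook facts, such as Whitney embedding, existence of Morse functions, and the theorems of Arzelà–Ascoli and Rademacher.

Several ideas are borrowed. Writing such equations as an infimum of linear ones goes back to Gaveau [Gav] and Krylov [Kr]; see [Z] for complex Hessian equations in domains and [DPS] for a recent geometric use. The averaging operator is a semi-Lagrangian scheme, as in [CF, DJ, FJ]. The three-point function $Q$ comes from the semiconcavity argument of Ishii and Lions [IL]. The passage to the limit in the scheme follows Barles and Souganidis [BS]. Lemma 2 is the Bedford–Taylor induction [BT], combined with a pointwise inequality used in [KN1]. Everything needed from the works in this paragraph is proved below.

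## 2. Preliminaries

### 2.1. The equation as an infimum of linear equations

In an $\alpha$-unitary frame, a real $(1,1)$-form $\gamma$ is a Hermitian matrix $A$, and
$$\gamma^k\wedge\alpha^{n-k}/\alpha^n=S_k(A):=\binom nk^{-1}\sigma_k(\lambda(A)).$$
Here $\lambda(A)$ is the vector of eigenvalues and $\sigma_k$ is the $k$-th elementary symmetric polynomial. We also write $\Gamma$ for the corresponding cone of matrices, and put $F=S_m^{1/m}$ on $\bar\Gamma$. We use two classical facts [Går; CNS, §1].

**(G1)** $\Gamma$ is an open convex cone containing the positive definite matrices. The function $F$ is concave on $\bar\Gamma$ and vanishes on $\partial\Gamma$.

**(G2)** If $\sigma_1,\dots,\sigma_k$ are positive at a vector, then $\sigma_1,\dots,\sigma_{k-1}$ remain positive after any one entry is deleted. In particular, the gradient $F'(B)$ is positive definite for $B\in\Gamma$.

Concavity and homogeneity give
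$$F(A)\le\operatorname{tr}(F'(B)A)\qquad(A\in\bar\Gamma,\ B\in\Gamma),\tag{1}$$
with equality when $A=B$. Taking $A=I$ shows that $\operatorname{tr}F'(B)\ge1$. Put
$$s_B=1/\operatorname{tr}F'(B)\in(0,1],\qquad P_B=s_BF'(B).$$
Then $P_B>0$ and $\operatorname{tr}P_B=1$. Also $s_I=1$ and $P_I=I/n$. For every Hermitian $A$ and real $r$, define
$$g(A,r)=\inf_{B\in\Gamma}\{\operatorname{tr}(P_BA)-s_Br\}.$$
This function is concave, Lipschitz, $1$-Lipschitz in $r$, and invariant under unitary conjugation. Moreover,
$$g(A+tI,r)=g(A,r)+t,\qquad g(A,r)\le S_1(A)-r.\tag{2}$$

**Lemma 1.** *Let $r\ge0$.*

- *(a) $g(A,r)\ge0$ if and only if $A\in\bar\Gamma$ and $F(A)\ge r$.*
- *(b) $g(A,r)>0$ if and only if $A\in\Gamma$ and $F(A)>r$.*
- *(c) If $g(A,r)=0$, then $A\in\bar\Gamma$ and $F(A)=r$.*

*Proof.* In (a), "if" follows from (1). Conversely, suppose $g(A,r)\ge0$, and let $t_0=\inf\{t\ge0:A+tI\in\Gamma\}$. For $t>t_0$ and $B=A+tI$,
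$$F(B)=\operatorname{tr}(F'(B)A)+t\operatorname{tr}F'(B)\ge r+t.$$
Hence $F(A+t_0I)\ge r+t_0$. If $t_0>0$, then $A+t_0I\in\partial\Gamma$ and the left side vanishes, a contradiction. So $t_0=0$, which proves (a).

Part (b) follows by applying (a) to $A-tI$ for small $t>0$, since $\Gamma$ is open, $\bar\Gamma+tI\subset\Gamma$, and $F(A'+tI)\ge F(A')+t$ for $A'\in\bar\Gamma$. Part (c) follows from (a), (b) and $F|_{\partial\Gamma}=0$. ∎

Put $\psi=f^{1/m}$ and define, using any unitary frame,
$$G[v]=g(\chi_v,\psi).$$
The operator $G$ is concave in $v$. By hypothesis, $G[\rho]\ge0$.

### 2.2. The Hessian measure

**Lemma 2.** *Let $U\subset M$ be a coordinate ball. Suppose $v_j\in C^{1,1}_{\rm loc}(U)$, $dd^cv_j\in\bar\Gamma$ almost everywhere, and $v_j\to v$ uniformly. Then the currents*
$$R_0=1,\qquad R_k=dd^c(vR_{k-1})\quad(1\le k\le m)$$
*are well defined, and $(dd^cv_j)^k\to R_k$. For $k<m$, the forms $(dd^cv_j)^k$ are bounded in $L^1_{\rm loc}$.*

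*Proof.* We first show that if $k<n$ and $\sigma_1,\dots,\sigma_{k+1}$ are positive at $\lambda\in\mathbb R^n$, then
$$|\lambda_{i_1}\cdots\lambda_{i_k}|\le n^k\sigma_k(\lambda)\qquad(i_1<\dots<i_k).\tag{3}$$
This is trivial for $k=0$. For $k\ge1$, let $\lambda_1$ be the largest entry and put $\lambda'=(\lambda_2,\dots,\lambda_n)$. Since $\sum\lambda_i^2=\sigma_1^2-2\sigma_2\le\sigma_1^2$, we have $|\lambda_{i_1}|\le n\lambda_1$. By (G2) and induction, $|\lambda_{i_2}\cdots\lambda_{i_k}|\le n^{k-1}\sigma_{k-1}(\lambda')$. By (G2) again,
$$\lambda_1\sigma_{k-1}(\lambda')=\sigma_k(\lambda)-\sigma_k(\lambda')\le\sigma_k(\lambda).$$
This proves (3). Diagonalising, we obtain
$$|\gamma^k|\,\alpha^n\le C\,\gamma^k\wedge\alpha^{n-k}\qquad(\gamma\in\bar\Gamma,\ k<m).\tag{4}$$

Now suppose inductively that $(dd^cv_j)^{k-1}$ is bounded in $L^1_{\rm loc}$ and tends to $R_{k-1}$. Then $R_{k-1}$ has measure coefficients, and uniform convergence gives $v_j(dd^cv_j)^{k-1}\to vR_{k-1}$. The identity $dd^c\big(v_j(dd^cv_j)^{k-1}\big)=(dd^cv_j)^k$ holds by mollification, so $(dd^cv_j)^k\to R_k$. The positive measures $(dd^cv_j)^k\wedge\alpha^{n-k}$ therefore converge, and so have locally bounded mass. If $k<m$, (4) gives the $L^1_{\rm loc}$ bound. ∎

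Let $u$ have property 1 of the theorem. On a coordinate ball $U\Subset M$, choose a smooth $q$ with $\tau:=dd^cq-\chi\ge\alpha$. Lemma 2 applies to $v=u+q$. The pluripotential Hessian measure of $u$ is
$$\chi_u^m\wedge\alpha^{n-m}:=\sum_{k=0}^m\binom mk R_k\wedge(-\tau)^{m-k}\wedge\alpha^{n-m}.\tag{5}$$
By Lemma 2, this is the weak limit of $\chi_\phi^m\wedge\alpha^{n-m}$ along any approximating sequence as in property 1. That is the definition for continuous potentials in [KN1, GN].

If $\omega=e^\beta\alpha$ is Kähler, then $R_k\wedge\omega^{n-m}=dd^c(vR_{k-1}\wedge\omega^{n-m})$. Thus (5) also agrees with the inductive definition for bounded potentials in [GN, §3.1].

## 3. Approximate solutions

Let $b\in C^\infty(\bar M)$ solve the linear problem
$$S_1(dd^cb)=-4-\max_{\bar M}S_1(\chi_\rho),\qquad b|_{\partial M}=0.$$
The right side is negative, so $b$ has no interior minimum and $b>0$ in $M$. By (2), $G[\rho+b]\le-4$. Put $C_0=3+\max b$.

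**Proposition 3.** *For each $\delta\in(0,1)$ there are an open set $\Omega_\delta\subset M$ containing $\{b\ge\delta\}$ and a function $u_\delta\in C^0(\bar M)\cap C^{1,1}_{\rm loc}(\Omega_\delta)$ such that:*

- *(a) $\rho\le u_\delta\le\rho+b$;*
- *(b) if $\phi$ is $C^2$ and $u_\delta-\phi$ has a local minimum at $x\in\Omega_\delta$, then $G[\phi](x)\le C_0\delta$;*
- *(c) $|G[u_\delta]|\le C_0\delta$ almost everywhere in $\Omega_\delta$.*

*Proof.* Fix $\delta$. Constants $C$ in this proof may depend on $\delta$. They do not depend on the step size $\varepsilon$, the iteration index $k$, or $B\in\Gamma$.

**Step 1. The averaging operator.** For each $B\in\Gamma$, write $P_B=\sum_jp_je_je_j^*$ with $(e_j)$ an orthonormal basis of $\mathbb C^n$. Let $\mu_B$ give mass $p_j/4$ to each of the points $\pm e_j,\pm ie_j$. This is a probability measure, invariant under $\xi\mapsto i\xi$, and
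$$\int\xi^*A\xi\,d\mu_B(\xi)=\operatorname{tr}(P_BA).$$

Choose coordinate balls $U_1,\dots,U_N\Subset M$ and functions $\eta_\nu\in C_c^\infty(U_\nu)$ such that
$$\Omega_\delta:=\bigcup_\nu\{\eta_\nu^2>N\}\supset\{b\ge\delta\}.$$
Then $\kappa:=\frac1N\sum_\nu\eta_\nu^2$ exceeds $1$ on $\Omega_\delta$. In the coordinates of $U_\nu$, let $E_\nu(x)$ be a smooth matrix whose columns form an $\alpha$-unitary frame. Let $A_\nu(x)$ be the matrix of $\chi$ in that frame. For small $\zeta\in\mathbb C^n$, define
$$X_\nu(x,\zeta)=x+\eta_\nu(x)E_\nu(x)\zeta\quad(x\in U_\nu),\qquad X_\nu(x,\zeta)=x\quad(x\notin U_\nu).$$
This is a smooth map into $\bar M$.

Choose a smooth $\tilde\psi$ with $|\tilde\psi-\psi|\le\delta$, and put
$$c_{\nu,B}=\eta_\nu^2\big(\operatorname{tr}(P_BA_\nu)-s_B\tilde\psi+2\delta\big).$$
These functions are bounded in $C^2(\bar M)$, uniformly in $B$. For small $\varepsilon>0$ and bounded $w:\bar M\to\mathbb R$, define
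$$T_\nu w(x)=\inf_{B\in\Gamma}\Big\{\int w\big(X_\nu(x,\varepsilon\xi)\big)\,d\mu_B(\xi)+\varepsilon^2c_{\nu,B}(x)\Big\},\qquad T=\frac1N\sum_\nu T_\nu.$$
The operator $T$ preserves order and commutes with adding constants. Hence it is $1$-Lipschitz in the supremum norm.

Let $\phi\in C^2(\bar M)$, and expand $\phi(X_\nu(x,\varepsilon\xi))$ by Taylor's formula. The linear terms and the terms of types $(2,0)$ and $(0,2)$ in $\xi$ integrate to zero. The remainder is $\eta_\nu^2\,o(\varepsilon^2)$, uniformly in $x$ and $\xi$. Therefore, uniformly on $\bar M$,
$$T\phi-\phi=\varepsilon^2\kappa\,\big(\tilde G[\phi]+o(1)\big),\qquad\tilde G[\phi]:=g(\chi_\phi,\tilde\psi)+2\delta.\tag{6}$$
Note that $G+\delta\le\tilde G\le G+3\delta$. Thus $\tilde G[\rho]\ge\delta$ and $\tilde G[\rho+b]\le-1$. For small $\varepsilon$, it follows that
$$\rho\le T\rho\le\rho+C\varepsilon^2,\qquad T(\rho+b)\le\rho+b.\tag{7}$$

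**Step 2. An almost fixed point.** Define
$$w_0=\rho,\qquad w_{k+1}=(1-\delta\varepsilon^2)\,Tw_k+\delta\varepsilon^2\rho.$$
By (7) and monotonicity, $\rho\le w_k\le w_{k+1}\le\rho+b$ and $\rho\le Tw_k\le\rho+b$. Since $T$ is $1$-Lipschitz,
$$\|w_{k+1}-w_k\|_\infty\le C\varepsilon^2(1-\delta\varepsilon^2)^k.$$
Fix $L>0$ with $Ce^{-\delta L}\le\delta$, and let $w^\varepsilon=w_k$ for $k=\lceil L/\varepsilon^2\rceil$. The identity
$$Tw_k-w_k=(w_{k+1}-w_k)+\delta\varepsilon^2(Tw_k-\rho)$$
gives
$$0\le Tw^\varepsilon-w^\varepsilon\le C_0\delta\varepsilon^2.\tag{8}$$

**Step 3. An upper bound for second differences.** Embed $\bar M$ smoothly in a Euclidean space. Using the linear structure of that space, put, for $x,y,z\in\bar M$,
$$Q=|y+z-2x|^2+|y-z|^4,\qquad\square w=w(y)+w(z)-2w(x).$$
Let $[w]$ be the least $K\in[0,\infty]$ such that $\square w\le K\sqrt Q$ on $\bar M^3$. This quantity is subadditive and positively homogeneous in $w$.

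For scalar- or vector-valued $\Phi\in C^2(\bar M)$,
$$|\Phi(y)-\Phi(z)|\le C\|\Phi\|_{C^2}|y-z|,\qquad|\square\Phi|\le C\|\Phi\|_{C^2}\sqrt Q.\tag{9}$$
To see this, extend $\Phi$ to the ambient space with comparable $C^2$ norm, and write
$$\square\Phi=\Big(\Phi(y)+\Phi(z)-2\Phi\big(\tfrac{y+z}2\big)\Big)+2\Big(\Phi\big(\tfrac{y+z}2\big)-\Phi(x)\Big).$$

We claim that
$$[Tw]\le(1+C\varepsilon^2)[w]+C\varepsilon^2.\tag{10}$$
Fix $\nu$. For $|\xi|=1$, let $x',y',z'$ be the images of $x,y,z$ under $X_\nu(\cdot,\varepsilon\xi)$. Taylor's formula in $\varepsilon$ gives, in the ambient space,
$$X_\nu(x,\varepsilon\xi)=x+\varepsilon V_\xi(x)+\varepsilon^2W_{\varepsilon,\xi}(x).$$
Here $V_{-\xi}=-V_\xi$, and both $V_\xi$ and $W_{\varepsilon,\xi}$ are uniformly bounded in $C^2(\bar M)$. By (9),
$$\begin{aligned}y'+z'-2x'&=(y+z-2x)+\varepsilon\,\square V_\xi+O(\varepsilon^2\sqrt Q),\\ y'-z'&=(y-z)+\varepsilon\big(V_\xi(y)-V_\xi(z)\big)+O(\varepsilon^2|y-z|).\end{aligned}$$
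The coefficients of $\varepsilon$ in these two lines are $O(\sqrt Q)$ and $O(|y-z|)$, respectively. Hence $Q'=Q(x',y',z')$ satisfies
$$Q'=Q+\varepsilon\cdot(\text{a function odd in }\xi)+O(\varepsilon^2Q).$$
The odd term integrates to zero against $\mu_B$. By Cauchy–Schwarz,
$$\int\sqrt{Q'}\,d\mu_B\le(1+C\varepsilon^2)\sqrt Q.$$
Now take $B$ almost optimal for $T_\nu w(x)$, and use the same $B$ to bound $T_\nu w(y)$ and $T_\nu w(z)$ from above. This gives
$$\square(T_\nu w)\le\sup_B\Big\{[w]\int\sqrt{Q'}\,d\mu_B+\varepsilon^2\,\square c_{\nu,B}\Big\}\le\big((1+C\varepsilon^2)[w]+C\varepsilon^2\big)\sqrt Q.$$
Averaging over $\nu$ proves (10).

Since $[\rho]<\infty$ by (9), we get $1+[w_{k+1}]\le(1+C\varepsilon^2)(1+[w_k])$. There are only $\lceil L/\varepsilon^2\rceil$ steps, so
$$[w^\varepsilon]\le e^{C(L+1)}(1+[\rho]),\tag{11}$$
independently of $\varepsilon$. Taking $y=z$ shows that the $w^\varepsilon$ are uniformly Lipschitz. Along a sequence $\varepsilon\to0$, they converge uniformly to a function $u_\delta$ satisfying (a).

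**Step 4. The limit is $C^{1,1}$.** Return to the coordinates of $U_\nu$. For $x$ near $\operatorname{supp}\eta_\nu$ and small $v\in\mathbb C^n$, put
$$D_\nu(x,v)=w^\varepsilon(x+v)+w^\varepsilon(x-v)-2w^\varepsilon(x).$$
The embedding is smooth, so $Q\le C|v|^4$ at the triple $(x,x+v,x-v)$. By (11),
$$D_\nu(x,v)\le C|v|^2.\tag{12}$$
Thus $w^\varepsilon-\frac C2|\cdot|^2$ is concave on balls of a fixed radius centred in $\operatorname{supp}\eta_\nu$. In particular, $v\mapsto D_\nu(x,v)-C|v|^2$ is concave for small $v$.

Choose $B=I$ in each $T_\nu$. The left inequality in (8) gives
$$\sum_\nu\int D_\nu\big(x,\varepsilon\eta_\nu(x)E_\nu(x)\xi\big)\,d\mu_I(\xi)\ge-C\varepsilon^2,$$
where terms with $\eta_\nu(x)=0$ are read as zero. The left side is a sum of $4nN$ second differences, each with weight $1/(4n)$. Each is at most $C\varepsilon^2$ by (12). Hence each is also at least $-C\varepsilon^2$, with a larger $C$.

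If $\eta_\nu(x)^2>N$, the convex hull of the $4n$ vectors $\varepsilon\eta_\nu(x)E_\nu(x)\xi$, $\xi\in\operatorname{supp}\mu_I$, contains the ball $|v|\le c\varepsilon$. Here $c>0$ is independent of $x$ and $\varepsilon$. By concavity the lower bound extends to this ball. Together with (12), this gives
$$|D_\nu(x,c\varepsilon e)|\le C\varepsilon^2\qquad\text{for every unit vector }e.$$
Divide by $(c\varepsilon)^2$ and let $\varepsilon\to0$ in the sense of distributions. We obtain $|\partial_e^2u_\delta|\le C$ on $\{\eta_\nu^2>N\}$ for every real direction $e$. By polarisation all second derivatives are bounded, so $u_\delta\in C^{1,1}_{\rm loc}(\Omega_\delta)$.

**Step 5. The approximate equation.** Suppose $u_\delta-\phi$ has a local minimum at $x\in\Omega_\delta$. Subtracting $|\cdot-x|^4$ from $\phi$ in a chart, we may assume that the minimum is strict. The minimum points $x_\varepsilon$ of $w^\varepsilon-\phi$ on a fixed small closed ball about $x$ then tend to $x$.

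The operator $T$ preserves order, commutes with constants, and only uses values within distance $O(\varepsilon)$. Therefore
$$(T\phi-\phi)(x_\varepsilon)\le(Tw^\varepsilon-w^\varepsilon)(x_\varepsilon)\le C_0\delta\varepsilon^2.$$
By (6) and $\kappa(x)>1$, we get $G[\phi](x)\le\tilde G[\phi](x)\le C_0\delta$. This proves (b).

At a local maximum, the same argument with the left inequality in (8) gives $\tilde G[\phi](x)\ge0$. Hence $G[\phi](x)\ge-3\delta\ge-C_0\delta$.

By Rademacher's theorem applied to its gradient, $u_\delta$ has a second-order Taylor expansion at almost every $x\in\Omega_\delta$. Apply the two inequalities to the Taylor polynomial minus and plus $t|\cdot-x|^2$, and let $t\downarrow0$. This proves (c). ∎

## 4. Proof of the theorem

We need a strict subsolution and a smoothing of $u_\delta$.

**Lemma 4.** *Let $K\subset M$ be compact.*

- *(a) There are $h\in C^\infty(\bar M)$ and $c>0$ with $G[h]\ge c$ on $K$.*
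- *(b) If $K\subset\Omega_\delta$, then on $K$ the function $u_\delta$ is a uniform limit of functions $v$, smooth near $K$, with $G[v]\ge-2C_0\delta$ on $K$.*

*Proof.* (a) There is a smooth function $\ell$ on $\bar M$ without critical points. Indeed, take a Morse function on the double of $\bar M$, and move its finitely many critical points into the other half by a diffeomorphism.

The operator $\mathcal Lw=\operatorname{tr}(F'(\chi_\rho)\,dd^cw)$ has continuous coefficients and is uniformly elliptic on $K$, by (G2). Hence $\mathcal L(e^{\Lambda\ell})>0$ on $K$ for large $\Lambda$. For $h=\rho+te^{\Lambda\ell}$ with $t>0$ small, we have on $K$
$$\chi_h\in\Gamma,\qquad F(\chi_h)=F(\chi_\rho)+t\mathcal L(e^{\Lambda\ell})+O(t^2)>\psi.$$
So $G[h]>0$ on $K$ by Lemma 1(b). Finally, approximate $h$ in $C^2$ by a smooth function.

(b) Take a finite partition of unity $(\theta_i)$ near $K$, compactly supported in charts inside $\Omega_\delta$. Let $v_i$ be the mollification of $u_\delta$ at scale $r$ in the $i$-th chart. The form $dd^cu_\delta$ is locally bounded, and $\alpha,\chi,\psi$ are continuous. Since $g$ is concave and Lipschitz, Jensen's inequality and Proposition 3(c) give
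$$G[v_i]\ge-C_0\delta-o(1)\qquad\text{uniformly on }\operatorname{supp}\theta_i\text{ as }r\to0.$$
Put $v=\sum\theta_iv_i$. Since $v_i\to u_\delta$ in $C^1$ and $\sum\theta_i=1$ near $K$, we have $\chi_v=\sum\theta_i\chi_{v_i}+o(1)$ uniformly on $K$. Concavity gives $G[v]\ge-C_0\delta-o(1)$ there. ∎

**Uniform convergence.** Fix $0<a<\min\{1,\max b\}$ and put $K=\{b\ge a\}$. Take $h$ and $c$ from Lemma 4(a). Choose $t\in(0,1)$ with
$$t\,(\|\rho-h\|_\infty+\max b+1)\le a.$$
Let $\delta,\delta'<\min\{a,\,tc/(3C_0)\}$. Take $v$ from Lemma 4(b) with $|v-u_\delta|\le a$ on $K$, and put $\phi=(1-t)v+th$. On $K$ we have
$$|\phi-u_\delta|\le2a,\qquad G[\phi]\ge tc-2C_0\delta>C_0\delta'.\tag{13}$$

By Proposition 3(b), $u_{\delta'}-\phi$ has no local minimum in $\{b>a\}$. Its minimum over $K$ is therefore attained where $b=a$. On $\{b\le a\}$, Proposition 3(a) gives $|u_{\delta'}-u_\delta|\le a$. Hence $u_{\delta'}-\phi\ge-3a$ on $K$, and so $u_{\delta'}-u_\delta\ge-5a$ on all of $\bar M$. Exchanging $\delta$ and $\delta'$, we obtain
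$$\|u_\delta-u_{\delta'}\|_\infty\le5a.$$

Since $a$ is arbitrary, $u_\delta$ converges uniformly as $\delta\to0$ to some $u\in C^0(\bar M)$. We have $\rho\le u\le\rho+b$, so $u=\varphi$ on $\partial M$.

The smooth function $\phi$ in (13) satisfies $|\phi-u|\le7a$ on $K$, and $\chi_\phi\in\Gamma$ there by Lemma 1(b). The sets $\{b\ge a\}$ exhaust $M$ as $a\to0$. This proves property 1.

**The equation.** Fix $U,q,\tau$ as in (5). Let $\delta$ be so small that $U\subset\Omega_\delta$ and $C_0\delta\le1$. Put
$$t_\delta=G[u_\delta],\qquad\gamma_\delta=\chi_{u_\delta}-t_\delta\alpha,\qquad v_\delta=u_\delta+q.$$
Almost everywhere in $U$ we have $|t_\delta|\le C_0\delta$, and $g(\gamma_\delta,\psi)=0$ by (2). Lemma 1(c) gives
$$\gamma_\delta\in\bar\Gamma,\qquad\gamma_\delta^m\wedge\alpha^{n-m}=f\alpha^n\qquad\text{a.e.}$$
Since $\tau+t_\delta\alpha\ge0$, the form $dd^cv_\delta=\gamma_\delta+\tau+t_\delta\alpha$ lies in $\bar\Gamma$ almost everywhere. So Lemma 2 applies to $v_\delta\to u+q$. Expanding $\gamma_\delta^m$, we get
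$$f\alpha^n=\sum_{k=0}^m\binom mk(dd^cv_\delta)^k\wedge(-\tau-t_\delta\alpha)^{m-k}\wedge\alpha^{n-m}.$$
Every term containing $t_\delta$ has $k<m$, so it tends to zero in $L^1_{\rm loc}$ by the bound in Lemma 2. The remaining terms converge to the right side of (5). Therefore
$$\chi_u^m\wedge\alpha^{n-m}=f\alpha^n$$
on $U$, and hence on $M$. This proves property 2 and the theorem. ∎
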